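# An EPTAS for Euclidean Orienteering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Euclidean Orienteering we are given $n$ points in $\mathbb R^d$ with profits, two terminals, and a length budget. The task is to find a path between the terminals that respects the budget and collects the largest possible profit. For fixed $d$ the problem has a PTAS [Chen, Har-Peled '08]. The fastest known scheme takes time $n^{O(1/\varepsilon)}(\log n)^{(d/\varepsilon)^{O(d)}}$ [Gottlieb, Krauthgamer, Rika '22].

We show that the exponent of $n$ need not depend on $\varepsilon$. For every fixed $d$ we give a randomized $(1-\varepsilon)$-approximation that runs in time $f(\varepsilon)\cdot n^{O(1)}$ and never exceeds the budget. It combines a representative set construction for partial paths with a proof that the self-contacts of an optimal path have constant treewidth at a suitable scale.

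## 1 Introduction

An instance of *Euclidean Orienteering* consists of a set $V$ of $n$ points in $\mathbb R^d$, profits $w:V\to\mathbb N$, terminals $s,t\in\mathbb R^d$, and a budget $B$. A feasible solution is an $s$–$t$ path of length at most $B$. Its profit is the total profit of the distinct points it visits, and $\mathrm{opt}$ denotes the maximum. Taking $s=t$ gives the tour version. The versions with one or two free ends are solved by trying all input points as terminals.

The problem models a vehicle or a robot whose range does not allow it to serve every request. In general metrics, Blum et al. [4] gave the first constant approximation, and Chekuri, Korula and Pál [6] obtained ratio $2+\varepsilon$. Doubling metrics admit a quasi-polynomial-time approximation scheme [20].

The geometric case goes back to Arkin, Mitchell and Narasimhan [1], who gave a constant approximation in the plane. Chen and Har-Peled [7] found a PTAS with running time $n^{O(d\sqrt d/\varepsilon)}(\log n)^{(d/\varepsilon)^{O(d)}}$ and asked for a faster one. Gottlieb, Krauthgamer and Rika [12] lowered the first factor to $n^{O(1/\varepsilon)}$. A PTAS is *efficient* (an EPTAS) if its running time is $f(\varepsilon)\cdot n^{O(1)}$ for a computable $f$. To our knowledge, the existence of an EPTAS was open even in the plane and with unit profits.

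Efficient schemes are known for the related problems in which the *length* is approximated. These include TSP [2, 14, 17], $k$-TSP [2, 22] and, recently, Minimum Latency [21]. In Orienteering the length is a hard constraint, and hard constraints can force $\varepsilon$ into the exponent of $n$. For example, two-dimensional geometric knapsack needs time $n^{\Omega(1/\varepsilon)}$ under the $k$-Sum conjecture [13].

### 1.1 Our Results and Techniques

We prove that Orienteering has no such barrier (see Section 2).

**Theorem 1.1.** *For every fixed $d$ there is a randomized EPTAS for Euclidean Orienteering in $\mathbb R^d$. It always returns a feasible path, whose profit is at least $(1-\varepsilon)\,\mathrm{opt}$ with probability at least $1/2$. Its running time is*
$$2^{2^{O(\varepsilon^{-2}\log(1/\varepsilon))}}\cdot n^{O(1)},$$
*where the exponent of $n$ depends on neither $\varepsilon$ nor $d$.*

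With unit profits and $\varepsilon<1/n$, an approximation scheme decides Euclidean TSP, which is NP-hard [19]. So polynomial dependence on $1/\varepsilon$ is not to be expected. We have not optimized the function of $\varepsilon$ or the exponent of $n$, and both are large.

The known schemes cut an optimal path into $1/\varepsilon$ pieces of equal profit. The *excess* of a piece [4] is its length minus the distance between its ends. Straightening the piece of largest excess frees enough budget to approximate the excess of all the others [7]. The remaining pieces are then optimized simultaneously, so that no point is counted twice. This step costs $n^{O(1/\varepsilon)}$.

Doron-Arad, Grandoni and Kulik [8], building on [9], remove a similar enumeration from unsplittable flow with bag constraints by means of *representative sets*. They classify tasks by subpath and rounded profit. In each class they keep a few tasks of smallest demand, taken from distinct bags, so that one of them is compatible with the rest of the solution. Since demands are never rounded, the capacities hold exactly.

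We apply this idea to partial paths. A class is given by endpoints and a profit quota, and length plays the role of demand. Two obstacles arise.

**Conflicts involve many points.** Two partial paths conflict when they share points, and each may have $\Theta(\mathrm{opt})$ points. Classical representative families [11, 18] would have size exponential in $\mathrm{opt}$. We exploit instead that each part of our reference solution owns a territory bounded by few hyperplanes. We repeatedly take a shortest candidate, guess which of its points lie outside the territory, and forbid those points. The candidates found in this way are almost disjoint outside the territory. Few guesses are needed because halfspaces have bounded VC-dimension, a property used for coverage problems by Badanidiyuru, Kleinberg and Lee [3].

**Pieces need not be separable.** Pieces that run alongside each other must still be optimized together. We apply to the optimal path the best exchange of at most four low-profit subpaths, and use the saved length as our error budget. At scales much larger than this saving, the optimal path cannot be noticeably shortened by such exchanges. This forces its self-contacts to be nested, so they have constant treewidth. The path can then be assembled from partial solutions with a constant number of endpoints (see Section 3).

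### 1.2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $|xy|$ for Euclidean distance. The $O(\cdot)$ notation hides dependence on $d$, except in the exponent of $n$. We work on the real RAM with square roots, since even testing the feasibility of a path compares a sum of square roots with $B$.

**Unit profits.** Assume $|st|\le B$ and delete every $v$ with $|sv|+|vt|>B$. The largest remaining profit $w_{\max}$ is at most $\mathrm{opt}$, and we may assume it is positive. Let $\mu=\varepsilon w_{\max}/n$, and replace each $v$ by $\lfloor w(v)/\mu\rfloor$ unit-profit points at the same location. This gives at most $n^2/\varepsilon$ points and an optimum of at least $(1-\varepsilon)\mathrm{opt}/\mu$. A path through $j$ new points has original profit at least $\mu j$. Hence, losing a factor $1-\varepsilon$, we assume from now on that profits are $1$. Distinct points of $V$ may share a location, and $s,t$ are not elements of $V$.

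**Paths.** A path $P$ is a nonempty sequence of elements of $V\cup\{s,t\}$, with repetitions allowed. Its length is $\mathrm{len}(P)$. If its ends are $x$ and $y$, its excess is $\mathrm{exc}(P)=\mathrm{len}(P)-|xy|$. By the triangle inequality, a subpath of $P$ has excess at most $\mathrm{exc}(P)$.

We use two published algorithms. The first is the excess approximation for rooted multi-path $k$-TSP. We call it only with a constant number of paths, and it is our only source of randomness.

**Theorem 1.2 (Gottlieb, Krauthgamer and Rika [12]).** *Given $c$ pairs of endpoints and $n$ points in $\mathbb R^d$, a quota $q\le n$ and $\delta\in(0,1)$, a randomized algorithm runs in time $n^{O(c)}(\log n)^{(cd/\delta)^{O(d)}}$ and does the following with constant probability. It finds $c$ paths with the given endpoints that together visit at least $q$ of the points, and whose total excess is at most $1+\delta$ times the minimum possible.*

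The second is the deterministic construction of nets for range spaces of bounded VC-dimension. All halfspaces in this paper are closed.

**Theorem 1.3 ([5, 16]).** *Given a multiset $S$ of points in $\mathbb R^d$ and $\xi\in(0,1/2]$, one can compute in time $\xi^{-O(1)}|S|$ a set $A\subseteq S$ of size $O(\xi^{-1}\log\xi^{-1})$ with the following property. For all halfspaces $K,K'$, if $K\setminus K'$ contains more than $\xi|S|$ points of $S$, then it contains a point of $A$.*

## 2 An EPTAS for Orienteering

This section proves Theorem 1.1. Fix a unit-profit instance with $\mathrm{opt}\ge1$, and assume that $m=1/\varepsilon\ge 8$ is an integer. Set
$$c=155,\quad D=6m,\quad M=61m^2,\quad h=3M^2,\quad \eta=\frac{\varepsilon}{8D},\quad \delta=\frac1{cDM(3000M)^M}.$$

A *system* $\Pi$ is a list of at most $c$ paths, possibly empty. Its length and excess are the sums over its paths, and $V(\Pi)$ is the set of points of $V$ that it visits. Its *signature* $\sigma$ is the list of endpoint pairs. Writing $\|\sigma\|$ for the total distance between paired endpoints, we have $\mathrm{len}(\Pi)=\|\sigma\|+\mathrm{exc}(\Pi)$. There are $n^{O(1)}$ signatures.

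We use two operations on systems.

- A *join* of two systems is a system obtained by concatenating their paths at common endpoints, using every path exactly once.
- A *completion* of a system is an $s$–$t$ path that traverses its paths in some order and in some directions, and uses straight segments before, between and after them.

Each operation can be performed in $O(1)$ ways, and the available ways depend only on the signatures.

A list of halfspaces partitions $V$ into *cells*, where two points share a cell if they lie in the same halfspaces. A set $N\subseteq V$ is *simple* if it is a union of cells of some list of at most $h$ halfspaces.

**Definition 2.1.** A *decomposition* is a rooted binary tree with at most $D$ leaves, with a system $\Pi_u$ at every node $u$ and a *territory* $N_u\subseteq V$ at every leaf $u$, such that:

1. The system of each inner node is a join of the systems of its two children.
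2. The territories are pairwise disjoint, and are unions of cells of one common list of at most $h$ halfspaces.

**Lemma 2.2.** *There are a decomposition and a number $\Delta\ge0$ such that:*

1. *$\sum_{u\text{ leaf}}|V(\Pi_u)\cap N_u|\ge(1-5\varepsilon)\,\mathrm{opt}$.*
2. *$\delta\cdot\sum_{u\text{ leaf}}\mathrm{exc}(\Pi_u)\le\Delta$.*
3. *The system of the root has a completion of length at most $B-\Delta$.*

The algorithm does not know the territories, so it cannot keep a partial solution inside one. It maintains a weaker guarantee: a random stored solution relies on any given point outside the territory with small probability only.

**Definition 2.3.** Let $\mathcal F$ be a family of systems with a common signature, and let $N\subseteq V$. An *$(N,\ell,\alpha,\gamma)$-certificate* for $\mathcal F$ is a finitely supported distribution on pairs $(\Pi,S)$, with $\Pi\in\mathcal F$, $\mathrm{len}(\Pi)\le\ell$ and $S\subseteq V(\Pi)$, such that
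$$\mathbb E|S|\ge\alpha\qquad\text{and}\qquad \Pr[v\in S]\le\gamma\ \text{ for all } v\in V\setminus N .$$

We access $\mathcal F$ through a *$\delta'$-selector*. It receives $\Phi\subseteq V$ and an integer $q\ge 0$, and considers the systems $\Pi\in\mathcal F$ with $|V(\Pi)\setminus\Phi|\ge q$. It returns one whose excess is at most $1+\delta'$ times the minimum among them, or reports that there is none. An explicitly listed family has a trivial $0$-selector.

**Lemma 2.4.** *There is an algorithm $\mathsf{RepSet}$ that receives a $\delta'$-selector for a family $\mathcal F$ with signature $\sigma$, and integers $k\in[n]$ and $p\ge1$. It returns a representative set $\mathcal R\subseteq\mathcal F$ such that:*

1. *The size of $\mathcal R$ and the number of selector calls are at most $2^{(p/\varepsilon)^{O(1)}}n$. The remaining work takes time $2^{(p/\varepsilon)^{O(1)}}n^{O(1)}$.*
2. *For every simple $N$, every $\ell$ and every $\alpha\le k$, if $\mathcal F$ has an $(N,\ell,\alpha,\eta/p)$-certificate, then $\mathcal R$ has an $\big(N,\ \ell+\delta'(\ell-\|\sigma\|),\ \alpha-3\eta k,\ 1/p\big)$-certificate.*

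Section 2.1 derives the EPTAS from these two lemmas. Lemma 2.4 is proved in Section 2.2, and Lemma 2.2 in Section 3.

### 2.1 A Dynamic Program over Representative Sets

Let $\mathcal A_\sigma$ be the family of all systems with signature $\sigma$. We first adapt Theorem 1.2 to points that may coincide.

**Lemma 2.5.** *The family $\mathcal A_\sigma$ has a $\delta$-selector that succeeds with constant probability and runs in time $2^{(1/\delta)^{O(1)}}n^{O(1)}$.*

*Proof.* Let $W=V\setminus\Phi$. The cases where $\sigma$ is empty or $q>|W|$ are trivial. If the straight segments between the paired endpoints contain $q$ points of $W$, we return these segments with those points as vertices. The excess is then $0$.

Otherwise the minimum excess $x^*$ is at least $x_0$, the smallest positive value of $|av|+|vb|-|ab|$ over $(a,b)\in\sigma$ and $v\in W$. It suffices to consider systems whose inner vertices are distinct points of $W$, and to count only those vertices. Such systems have at most $n+c$ edges.

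Move each point of $W$ and each endpoint by at most $\delta x_0/(100(n+c))$, so that all locations become distinct. This changes the excess of each such system by at most $\delta x_0/25$. Apply Theorem 1.2 with accuracy $\delta/2$ and undo the perturbation. The resulting excess is at most
$$(1+\delta/2)(x^*+\delta x_0/25)+\delta x_0/25\le(1+\delta)x^* .$$
The time bound follows from the standard estimate $(\log n)^a\le 2^{O(a\log a)}\,n$. ∎

We repeat each call to this selector and keep the shortest valid answer. A number of repetitions logarithmic in the total number of calls makes all calls succeed with probability at least $1/2$.

The algorithm builds tables $\mathcal T_0,\dots,\mathcal T_D$ indexed by signatures. Let $p_j=(2/\eta)^{D-j}$, which is a positive integer for $0\le j\le D$.

**Algorithm 1: $\mathsf{EPTAS}$**

1. Let $P$ be the path $(s,t)$.
2. For every $k\in[n]$:
   - (a) For every signature $\sigma$, set $\mathcal T_0[\sigma]\leftarrow\mathsf{RepSet}(\mathcal A_\sigma,k,p_0)$, using the $\delta$-selector of Lemma 2.5.
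   - (b) For $j=1,\dots,D$ and every signature $\sigma$, let $\mathcal F_j[\sigma]$ consist of all joins with signature $\sigma$ of two systems stored in $\mathcal T_0,\dots,\mathcal T_{j-1}$. Set $\mathcal T_j[\sigma]\leftarrow\mathsf{RepSet}(\mathcal F_j[\sigma],k,p_j)$, using the $0$-selector.
   - (c) For every completion $P'$ of a stored system, set $P\leftarrow P'$ if $\mathrm{len}(P')\le B$ and $P'$ visits more points than $P$.
3. Return $P$.

**Lemma 2.6.** *The output of Algorithm 1 is always feasible.*

*Proof.* The initial path has length $|st|\le B$, and step (c) checks every replacement. ∎

**Lemma 2.7.** *Algorithm 1 takes time $2^{2^{O(m^2\log m)}}n^{O(1)}$.*

*Proof.* We have $p_j\le 2^{O(m\log m)}$. By Lemma 2.4, each table entry holds at most $2^{2^{O(m\log m)}}n$ systems. Hence all the families $\mathcal F_j[\sigma]$ together have size $2^{2^{O(m\log m)}}n^{O(1)}$, and the same bound holds for the number of selector calls. A stored system has $O(2^Dn)$ vertices. Finally, $1/\delta=2^{O(m^2\log m)}$, so Lemma 2.5 gives the claimed bound. ∎

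**Lemma 2.8.** *If all selector calls succeed, Algorithm 1 returns a path that visits at least $(1-6\varepsilon)\,\mathrm{opt}$ points.*

*Proof.* Consider the iteration $k=\mathrm{opt}$ and the decomposition of Lemma 2.2. For a node $u$, let $\sigma_u$ be the signature of $\Pi_u$, and let $\nu_u$ be the number of nodes in the subtree of $u$. With $u'$ ranging over the leaves of this subtree, define
$$N_u=\bigcup_{u'}N_{u'},\qquad \ell_u=\sum_{u'}\big(\mathrm{len}(\Pi_{u'})+\delta\,\mathrm{exc}(\Pi_{u'})\big),\qquad \alpha_u=\sum_{u'}|V(\Pi_{u'})\cap N_{u'}| .$$
Every $N_u$ is simple. Also $\alpha_u\le k$, because the territories are disjoint and the root system has a feasible completion.

We show by induction on the height $j$ of $u$ that
$$\mathcal T_j[\sigma_u]\ \text{ has an }\ (N_u,\ \ell_u,\ \alpha_u-4\eta k\nu_u,\ 1/p_j)\text{-certificate.}\tag{1}$$

Let $u$ be a leaf. The single pair $(\Pi_u,\,V(\Pi_u)\cap N_u)$ is an $(N_u,\mathrm{len}(\Pi_u),\alpha_u,0)$-certificate for $\mathcal A_{\sigma_u}$. Lemma 2.4 gives (1).

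Now let $u$ have children $u_1,u_2$, and put $\gamma=1/p_{j-1}=\eta/(2p_j)$. Both children have height at most $j-1$, so the last parameter of their certificates is at most $\gamma$. Draw $(\Pi_1,S_1)$ and $(\Pi_2,S_2)$ independently from these certificates. Join $\Pi_1$ and $\Pi_2$ in the same way that $\Pi_{u_1}$ and $\Pi_{u_2}$ are joined into $\Pi_u$. The result belongs to $\mathcal F_j[\sigma_u]$, has length at most $\ell_u$, and visits $S=S_1\cup S_2$.

A point outside $N_u$ belongs to $S$ with probability at most $2\gamma=\eta/p_j$. Every point of $V$ is outside at least one of $N_{u_1}$ and $N_{u_2}$, and therefore
$$\mathbb E|S_1\cap S_2|=\sum_{v}\Pr[v\in S_1]\Pr[v\in S_2]\le\gamma\,(\mathbb E|S_1|+\mathbb E|S_2|).$$
It follows that
$$\mathbb E|S|\ge(1-\gamma)\big(\alpha_u-4\eta k(\nu_u-1)\big)\ge\alpha_u-4\eta k(\nu_u-1)-\eta k .$$
Lemma 2.4 with $\delta'=0$ loses another $3\eta k$ and gives (1).

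Apply (1) to the root $u$. Its height is less than $D$, and $4\eta k\nu_u\le 8D\eta k=\varepsilon k$. So some stored system $\Pi$ with signature $\sigma_u$ visits at least $(1-6\varepsilon)k$ points and satisfies $\mathrm{len}(\Pi)\le\ell_u\le\mathrm{len}(\Pi_u)+\Delta$. The segments that complete $\Pi_u$ to a path of length at most $B-\Delta$ complete $\Pi$ to a path of length at most $B$. Step (c) examines this path. ∎

Together with the reduction to unit profits, Lemmas 2.6–2.8 give a $(1-7\varepsilon)$-approximation. Rescaling $\varepsilon$ proves Theorem 1.1.

### 2.2 Constructing the Representative Sets

We now prove Lemma 2.4. The first step is to show that a short list of guesses suffices to approximate the part of a given set that lies outside an unknown territory.

**Lemma 2.9.** *Given $S\subseteq V$ and $\theta\in(0,1)$, one can compute in time $2^{(h/\theta)^{O(1)}}n^{O(1)}$ a list $\mathcal L(S,\theta)$ of at most $2^{(h/\theta)^{O(1)}}$ subsets of $S$ with the following property. For every simple $N$, some $Z\in\mathcal L(S,\theta)$ differs from $S\setminus N$ in at most $\theta|S|$ points.*

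*Proof.* Compute the set $A$ of Theorem 1.3 with $\xi=\theta/(2h)$. For every subset of $A$ that is cut out by a halfspace, fix one such halfspace and call it *canonical*. Each is found by solving a linear program with $d+1$ variables. For every list of at most $h$ canonical halfspaces, and every union $N'$ of its cells, add $S\setminus N'$ to $\mathcal L(S,\theta)$. There are at most $2^{|A|}$ canonical halfspaces, and $h$ halfspaces have $O(h^d)$ cells. This gives the size and time bounds.

Let $N$ be simple. Replace each halfspace $K$ that defines $N$ by the canonical halfspace $K'$ with $K\cap A=K'\cap A$. Let $N'$ be the same Boolean combination of the new halfspaces. Neither $K\setminus K'$ nor $K'\setminus K$ meets $A$, so $K$ and $K'$ disagree on at most $2\xi|S|$ points of $S$. Hence $N$ and $N'$ disagree on at most $2h\xi|S|=\theta|S|$ points of $S$. ∎

**Algorithm 2: $\mathsf{RepSet}(\mathcal F,k,p)$**

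Start with $\mathcal R=\emptyset$, run $\mathsf{Branch}(q,\emptyset,1)$ for $q=0,\dots,k$, and return $\mathcal R$. The procedure $\mathsf{Branch}(q,\Phi,i)$ does the following.

1. Call the selector on $(\Phi,q)$. If it reports that no system exists, return.
2. Add the selected system $\Pi$ to $\mathcal R$, and choose $S\subseteq V(\Pi)\setminus\Phi$ with $|S|=q$.
3. If $i<p$, run $\mathsf{Branch}(q,\Phi\cup Z,i+1)$ for every $Z\in\mathcal L(S,\eta/p)$.

**Proof of Lemma 2.4.** There are $k+1$ recursion trees. Each has depth at most $p$ and branching factor $2^{(p/\varepsilon)^{O(1)}}$. This proves the first statement.

For the second, fix an $(N,\ell,\alpha,\eta/p)$-certificate $(\Pi^*,S^*)$ for $\mathcal F$. Let $q=\max\{0,\lceil\alpha-2\eta k\rceil\}$, which is at most $k$. We follow one branch of the recursion for this $q$. Let $\Phi_i,\Pi_i,S_i$ denote the values at depth $i$, so that $\Phi_1=\emptyset$. At depth $i$ we take a set $Z_i\in\mathcal L(S_i,\eta/p)$ that differs from $S_i\setminus N$ in at most $\eta k/p$ points, and put $\Phi_{i+1}=\Phi_i\cup Z_i$.

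We first check that the selector returns a short system at every depth $i\le p$. Each earlier set $Z_j$ satisfies $|Z_j\cap N|\le\eta k/p$ and $|Z_j|\le k$. Therefore
$$\mathbb E|S^*\cap\Phi_i|\le|\Phi_i\cap N|+\frac\eta p\,|\Phi_i\setminus N|\le\eta k+\frac\eta p\cdot pk=2\eta k .$$
Some pair in the support of the certificate thus has $|S^*\setminus\Phi_i|\ge\alpha-2\eta k$. By integrality, $|S^*\setminus\Phi_i|\ge q$. The system of this pair has excess at most $\ell-\|\sigma\|$. So $\Pi_i$ exists, and $\mathrm{len}(\Pi_i)\le\ell+\delta'(\ell-\|\sigma\|)$.

Now let $S_i'=S_i\cap(N\cup Z_i)$. Then $|S_i'|\ge q-\eta k/p\ge\alpha-3\eta k$. The sets $Z_1,\dots,Z_p$ are pairwise disjoint, because $Z_i\subseteq S_i$ and $S_i$ avoids $\Phi_i$. Since $S_i'\setminus N\subseteq Z_i$, a point outside $N$ lies in at most one of the sets $S_i'$. The pair $(\Pi_i,S_i')$, with $i$ uniform in $[p]$, is the required certificate for $\mathcal R$. ∎

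## 3 A Decomposition of the Optimal Path

This section proves Lemma 2.2. The argument is purely existential, and none of its constants depends on $d$.

Let $k=\mathrm{opt}$, and let $P^*$ be an optimal path whose inner vertices are $k$ distinct points of $V$. We define the slack $\Delta$ and a coarse version of $P^*$ in Section 3.1. We analyze its self-contacts in Section 3.2 and build the decomposition in Section 3.3.

### 3.1 Exchanges and the Skeleton

An *exchange* chooses at most four edge-disjoint subpaths of $P^*$, each with at least one edge and at most $\varepsilon k$ inner vertices. It deletes their edges and inner vertices, and forms a completion of the at most five remaining subpaths. Its *saving* is $\mathrm{len}(P^*)$ minus the length of this completion.

Let $\Delta$ be the largest saving of an exchange. Choosing no subpath shows that $\Delta\ge0$. Let $\mathcal Q$ be the system of remaining subpaths in an exchange that attains $\Delta$. Then
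$$|V(\mathcal Q)|\ge(1-4\varepsilon)k,\quad\text{and }\mathcal Q\text{ has a completion of length at most }B-\Delta.\tag{2}$$

For an integer $g\ge1$, cutting $P^*$ at every $(\lfloor k/g\rfloor+1)$-th inner vertex makes at most $g-1$ cuts. Each resulting subpath has at most $k/g$ inner vertices. We use this twice.

- The cuts for $g=m$ divide $P^*$ into *pieces*. Replacing a piece by a straight segment is an exchange, so **every subpath of a piece has excess at most $\Delta$**.
- Adding the cuts for $g=60m^2$ divides the pieces into at most $M$ *fragments*, each with at most $k/(60m^2)$ inner vertices.

Next we find a gap in the fragment lengths. Let $R_j=(3000M)^j\Delta$. One of the $M+1$ disjoint intervals $(R_j,R_{j+1}]$, $0\le j\le M$, contains no fragment length. Fix such a $j$ and set
$$\rho=MR_j,\qquad\tau=13\rho .$$
Then $\Delta\le\rho$ and $\delta cD\rho\le\Delta$. A fragment is *long* if its length exceeds $R_{j+1}=3000\rho$. The other fragments have total length at most $\rho$. If $\Delta=0$, then $\rho=\tau=0$, and the arguments below remain valid.

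Let $L_1,\dots,L_r$ be the long fragments in their order along $P^*$. Deleting their edges and inner vertices leaves subpaths $H_0,\dots,H_r$, which we call *hubs*. A hub may be a single vertex. Thus
$$P^*=H_0L_1H_1\cdots L_rH_r,\qquad\sum_i\mathrm{len}(H_i)\le\rho .$$
If $r=0$, a single leaf with system $\mathcal Q$ and territory $V$ proves Lemma 2.2. So assume $r\ge1$.

Let $x_i$ be the first vertex of $H_i$. The *skeleton* is the path $(x_0,\dots,x_r)$, and $e_i=x_{i-1}x_i$ is its $i$-th edge. Define the convex set
$$E_i=\{z\in\mathbb R^d:\ |x_{i-1}z|+|zx_i|\le|e_i|+\tau\}.$$

**Claim 3.1.** *The skeleton has the following properties.*

- *(a) $|e_i|>208\tau$ for every $i$.*
- *(b) Every point within distance $\rho$ of the convex hull $\mathrm{conv}(L_i)$ lies in $E_i$.*
- *(c) Delete at most four skeleton edges, and reconnect the remaining subpaths into one path using equally many new edges, keeping the first and last subpaths in place. This shortens the skeleton by at most $\tau$.*

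*Proof.* The fragment $L_i$ starts within distance $\rho$ of $x_{i-1}$, ends at $x_i$, and has excess at most $\Delta\le\rho$. Hence
$$|e_i|-\rho\le\mathrm{len}(L_i)\le|e_i|+2\rho .$$
This gives $|e_i|>2998\rho\ge208\tau$, which is (a).

Every vertex $z$ of $L_i$ satisfies $|x_{i-1}z|+|zx_i|\le\rho+\mathrm{len}(L_i)\le|e_i|+3\rho$. By convexity, the same bound holds on $\mathrm{conv}(L_i)$. Moving $z$ by $\rho$ adds at most $2\rho$, which proves (b).

For (c), delete the corresponding long fragments from $P^*$ and reconnect in the same pattern. This is an exchange. Each deleted fragment is at most $\rho$ shorter than its skeleton edge. Each new segment joins the same two hubs as its counterpart in the skeleton, so it is at most $2\rho$ longer. The saving in the skeleton is therefore at most $\Delta+4\rho+8\rho\le\tau$. ∎

### 3.2 The Self-Contacts Have Constant Treewidth

For $i<j$ define
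$$U(i,j)=|e_i|+|e_j|-|x_{i-1}x_j|-|x_ix_{j-1}| .$$
We call $(i,j)$ a *fold* if $U(i,j)>\tau$. A typical fold consists of two edges that run side by side in opposite directions. Replacing them by $x_{i-1}x_j$ and $x_ix_{j-1}$ saves length, but splits off a cycle. Doing so at two interleaved folds keeps the path connected. This is the *double bridge* move from TSP heuristics [15].

**Claim 3.2.** *There are no two folds $(i,j)$ and $(i',j')$ with $i<i'<j<j'$.*

*Proof.* Deleting the four edges leaves subpaths $W_1,\dots,W_5$, in this order. Reconnect them as $W_1W_4W_3W_2W_5$, without reversing any of them. The new edges are $x_{i-1}x_j$, $x_{j'-1}x_{i'}$, $x_{j-1}x_i$ and $x_{i'-1}x_{j'}$. The saving is $U(i,j)+U(i',j')>\tau$, contradicting Claim 3.1(c). ∎

We now show that a self-contact forces a fold nearby. Write $g_z(a,b)=|az|+|zb|-|ab|\ge0$ for the detour through $z$.

**Claim 3.3.** *Let $\lambda\ge0$. Among any three points at distance more than $\lambda$ from $z$, there are two, $a$ and $b$, with $g_z(a,b)>\lambda/4$.*

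*Proof.* Consider the unit vectors from $z$ towards the three points. The squared norm of their sum is nonnegative, so two of them have inner product at least $-1/2$, and hence distance at most $\sqrt3$. Let $a,b$ be the corresponding points, and let $\lambda'=\min\{|az|,|bz|\}>\lambda$. Then
$$|ab|\le(|az|-\lambda')+\sqrt3\,\lambda'+(|bz|-\lambda').$$
So $g_z(a,b)\ge(2-\sqrt3)\lambda'>\lambda/4$. ∎

**Claim 3.4.** *Let $i\ge2$ and $j\ge i+3$, and suppose that $E_i\cap E_j\ne\emptyset$. Then $(i^*,j)$ is a fold for some $i^*\in\{i-1,i,i+1\}$.*

*Proof.* Take $z\in E_i\cap E_j$, and write $b=x_{j-1}$ and $b'=x_j$. By Claim 3.1(a), every point of $\mathbb R^d$ is at distance more than $104\tau$ from at least one of $b,b'$.

*Case 1: $z$ is at distance more than $12\tau$ from both ends of $e_i$.* Write $a=x_{i-1}$, $a'=x_i$ and $g=g_z$. We have $g(a,a')\le\tau$ and $g(b,b')\le\tau$. Reversing the subpath between $e_i$ and $e_j$ replaces $aa',bb'$ by $ab,a'b'$. By Claim 3.1(c),
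$$g(a,b)+g(a',b')=g(a,a')+g(b,b')+\big(|aa'|+|bb'|-|ab|-|a'b'|\big)\le3\tau .$$
Apply Claim 3.3 with $\lambda=12\tau$ to $a$, $a'$ and whichever of $b,b'$ is farther from $z$. Some pair has detour more than $3\tau$. This pair is not $(a,a')$, $(a,b)$ or $(a',b')$, so it is $(a,b')$ or $(a',b)$. Consequently
$$U(i,j)=g(a,b')+g(a',b)-g(a,a')-g(b,b')>\tau .$$

*Case 2: $|zx_l|\le12\tau$ for some $l\in\{i-1,i\}$.* Note that $l\ge1$ and $l+1<j$. Write $x=x_l$, $a=x_{l-1}$, $a'=x_{l+1}$ and $g=g_x$. Then $g(b,b')\le g_z(b,b')+24\tau\le25\tau$. Consider three modifications of the skeleton:

- Removing $x$ and reinserting it between $b$ and $b'$ saves $g(a,a')-g(b,b')$.
- Reversing the subpath between $e_l$ and $e_j$ saves $|ax|+|bb'|-|ab|-|xb'|=g(a,b)-g(b,b')$.
- Reversing the subpath between $e_{l+1}$ and $e_j$ saves $|xa'|+|bb'|-|xb|-|a'b'|=g(a',b')-g(b,b')$.

By Claim 3.1(c), each of $g(a,a')$, $g(a,b)$ and $g(a',b')$ is at most $26\tau$. Apply Claim 3.3 at $x$, with $\lambda=104\tau$, to $a$, $a'$ and whichever of $b,b'$ is farther from $x$. It follows that $g(a,b')>26\tau$ or $g(a',b)>26\tau$. Since
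$$U(l,j)=g(a,b')-g(b,b')\qquad\text{and}\qquad U(l+1,j)=g(a',b)-g(b,b'),$$
one of $(l,j)$ and $(l+1,j)$ is a fold. ∎

**Claim 3.5.** *There are a rooted tree $T$, in which every node has at most two children, and nonempty connected subtrees $T_1,\dots,T_r$ such that every node lies in at most $10$ of them, and $T_i\cap T_j\neq\emptyset$ whenever $E_i\cap E_j\ne\emptyset$.*

*Proof.* Consider the graph on $[r]$ whose edges are the folds and the pairs $(i,i+1)$. By Claim 3.2, no two edges cross when $1,\dots,r$ are placed in order on a circle. So the graph is outerplanar and has treewidth at most $2$.

Take a tree decomposition of width at most $2$. By duplicating nodes, we may assume that its tree $T$ is rooted and has at most two children per node. Let $T_i'$ be the subtree of nodes whose bags contain $i$, and let $T'_{r+1}=\emptyset$. Define
$$T_1=T,\qquad T_i=T'_{i-1}\cup T'_i\cup T'_{i+1}\quad(2\le i\le r).$$
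Each $T_i$ is connected, because consecutive indices are adjacent in the graph. Every node lies in at most $3\cdot3+1=10$ of these subtrees.

Suppose that $i<j$ and $E_i\cap E_j\ne\emptyset$. The case $i=1$ is trivial. If $j\le i+2$, both $T_i$ and $T_j$ contain $T'_{i+1}$. Otherwise Claim 3.4 gives a fold $(i^*,j)$, and then $T'_{i^*}\subseteq T_i$ meets $T'_j\subseteq T_j$. ∎

### 3.3 Proof of Lemma 2.2

We refer to the hubs and the long fragments as *objects*, ordered as $H_0,L_1,H_1,\dots,L_r,H_r$.

**Placing the objects.** We assign a node $\varphi(O)$ of $T$ to each object $O$. For a long fragment $L_i$, choose any $\varphi(L_i)\in T_i$.

Call two hubs adjacent if their convex hulls meet, and consider a connected component of this relation. The union $C$ of the hulls of its hubs has diameter at most $\rho$, because the hubs have total length at most $\rho$. By Claim 3.1(b), $C\subseteq E_i$ for every $i$ such that $\mathrm{conv}(L_i)$ meets $C$. By Claim 3.5, the corresponding subtrees $T_i$ intersect pairwise. By the Helly property of subtrees they have a common node, and we assign all hubs of the component to it. Hence, for every hub $H$,
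$$\mathrm{conv}(H)\cap\mathrm{conv}(L_i)\ne\emptyset\ \Longrightarrow\ \varphi(H)\in T_i .\tag{3}$$
In particular, (3) applies to the two hubs next to $L_i$.

For a set $J$ of nodes of $T$, a *run* of $J$ is a maximal sequence of consecutive objects assigned to nodes of $J$. We regard a run as a subpath of $P^*$.

**Claim 3.6.** *If at most three edges of $T$ leave $J$, then $J$ has at most $31$ runs. At most $30$ objects are assigned to any single node.*

*Proof.* Suppose that $L_i$ and a hub $H$ are consecutive objects, and exactly one of them is assigned to $J$. By (3), both $\varphi(L_i)$ and $\varphi(H)$ lie in $T_i$, so $T_i$ contains an edge leaving $J$. This holds for at most $30$ indices $i$. Membership in $J$ therefore changes at most $60$ times along the sequence of objects, which gives at most $31$ runs.

A node lies in at most $10$ subtrees $T_i$. By (3), every object assigned to it is one of the corresponding fragments $L_i$ or a hub next to one of them. ∎

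**Cutting the tree.** *Mark* every hub that contains a common endpoint of two pieces. Each such endpoint lies in exactly one hub, so at most $m-1$ hubs are marked. As in protrusion decompositions [10], let $Y$ be the closure of $\{\varphi(H):H\text{ marked}\}$ under lowest common ancestors. Then $|Y|\le2(m-1)$.

*Cut* all edges of $T$ incident with $Y$. There are at most $6(m-1)$ cut edges, and they divide $T$ into at most $D$ connected *parts*. A part is either a single node of $Y$ or a component of $T-Y$. A component of $T-Y$ has at most one downward cut edge, since otherwise it would contain the lowest common ancestor of two nodes of $Y$. So every part has at most one upward and at most two downward cut edges.

**The systems.** We merge the parts bottom-up. For each part, we add the whole subtrees below its downward cut edges, one at a time. This defines a binary tree whose leaves are the parts. Each of its nodes is a set $J$ of nodes of $T$ with at most three leaving edges.

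Let $\Pi_J$ consist of all nonempty intersections of a run of $J$ with a path of $\mathcal Q$. There is one exception: if $J$ is a single node of $Y$, we use the individual objects assigned to it in place of its runs. By Claim 3.6, $\Pi_J$ has at most $31\cdot5=c$ paths.

If $J$ is merged from $J_1$ and $J_2$, every run of $J$ is a concatenation of runs or objects of $J_1$ and $J_2$. This remains true after intersecting with a path of $\mathcal Q$. Hence $\Pi_J$ is a join of $\Pi_{J_1}$ and $\Pi_{J_2}$. The root system is $\mathcal Q$, possibly with its paths subdivided. So (2) gives the third statement of the lemma.

For the second statement, consider a path in the system of a leaf. If the leaf is a node of $Y$, the path lies within one hub or one long fragment. Otherwise it lies within a run that contains no marked hub, and hence within one piece. In all cases its excess is at most $\max\{\rho,\Delta\}=\rho$. The total excess of the leaves is thus at most $cD\rho$, and $\delta cD\rho\le\Delta$.

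**The territories.** Call $L_i$ *dropped* if $T_i$ contains a cut edge. All other objects, including all hubs, are *kept*. Dropped fragments stay in the systems, but we do not rely on their inner vertices for profit.

**Claim 3.7.** *Kept objects assigned to different parts have disjoint convex hulls.*

*Proof.* If $L_i$ is kept, then $T_i$ lies within one part. Consider two kept objects whose hulls meet.

- If both are hubs, they are assigned to the same node.
- If they are a hub and a fragment $L_i$, both are assigned to nodes of $T_i$, by (3).
- If they are $L_i$ and $L_j$, then $E_i$ meets $E_j$, and so $T_i$ meets $T_j$.

In each case they are assigned to the same part. ∎

For every pair of kept objects assigned to different parts, choose a halfspace that contains one hull and misses the other. There are at most $2M+1$ objects, so we use at most $\binom{2M+1}{2}\le h$ halfspaces.

For a part $J$, let $N_J$ be the union of the cells that contain a vertex of a kept object assigned to $J$. No cell contains such vertices for two different parts. The territories are therefore pairwise disjoint, and we have a decomposition in the sense of Definition 2.1.

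It remains to count the profit. Each cut edge lies in at most $10$ subtrees $T_i$, so at most $60m$ fragments are dropped. Together they have at most $60m\cdot k/(60m^2)=\varepsilon k$ inner vertices. Every other point of $V(\mathcal Q)$ is a vertex of a kept object. If that object is assigned to the part $J$, the point belongs to $V(\Pi_J)\cap N_J$. By (2),
$$\sum_{J\text{ part}}|V(\Pi_J)\cap N_J|\ge(1-4\varepsilon)k-\varepsilon k=(1-5\varepsilon)k .$$
This is the first statement of the lemma. ∎
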